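\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem,booktabs,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\eps}{\varepsilon}

\title[Monodromy groups of the generic curve]{Monodromy Groups of Wildly Ramified Maps from the Generic Curve to the Line}
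\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a generic curve of genus $g$, and let $f\colon X\to\PP^1$ be
separable and indecomposable of degree $n$. In characteristic zero, work of
Zariski, Guralnick, Neubauer, Magaard and Shareshian shows that for $g\ge4$
the monodromy group of $f$ is $A_n$ or $S_n$. In characteristic $p$ their
theorem applies to tame maps, and so to all degrees $n<p$. We prove the same
conclusion for large $g$, in every characteristic and with arbitrary wild
ramification, for all degrees $n\le p^{c\sqrt g}$, where $c>0$ is absolute.
We also prove it in every degree when $f$ has at least eleven branch points,
or when its wild inertia groups have order less than $p^{g/4}$. The maps
satisfying none of these conditions remain open. The main ingredient is a
bound, quadratic in the logarithm of the degree, for the number of moduli of
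a local field extension that is close to normal. We rely on the
classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Fix an algebraically closed field $k$ of characteristic $p>0$. All curves
are smooth, projective and connected. A curve $X/k$ of genus $g\ge2$ is
\emph{generic} if its field of moduli has transcendence degree $3g-3$ over
$\FF_p$. The \emph{monodromy group} $G\le S_n$ of a separable map
$f\colon X\to\PP^1$ of degree $n$ is the group of its Galois closure. It is
primitive exactly when $f$ is indecomposable.

Over the complex numbers, Zariski proved that $G$ is not soluble when $X$ is
generic of genus $g>6$ \cite{Zar26}. The problem of finding all the groups
that occur was taken up by Guralnick--Neubauer \cite{GN95},
Guralnick--Magaard \cite{GM98} and Guralnick--Shareshian \cite{GS07}.
Together these papers show that an indecomposable map on a generic curve of
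genus $g\ge4$ has monodromy group $A_n$ or $S_n$. Magaard--V\"olklein showed
that the alternating groups do occur \cite{MV04}, and Bouw--Wewers carried
their construction over to positive characteristic \cite{BW05}.

A tame cover lifts to characteristic zero, so the restriction to $A_n$ and
$S_n$ also holds for tame maps in characteristic $p$. In particular it holds
when $n<p$. The published results known to us stop there; see \cite{Gur03}
for a survey of monodromy problems in positive characteristic. The classical
proof starts from the fact that $f$ has at least $3g$ branch points, and
this fails completely for wild maps. A single wild branch point can carry
any number of moduli, and every curve has a map to $\PP^1$ with only one
branch point \cite{Ked05}.

Our result allows arbitrary inertia groups. For a branch point $y$ of $f$,
let $\sigma_y\ge0$ be the largest upper ramification break of the Galois
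closure at $y$, and put
\[
 \tau(f)=\sum_y(1+\sigma_y).
\]
This is at least the number of branch points, with equality when $f$ is tame.

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $g_0$ and $c>0$ with the following property.
Let $X$ be a generic curve of genus $g\ge g_0$ in any characteristic $p>0$,
and let $f\colon X\to\PP^1$ be separable and indecomposable of degree $n$.
Then the monodromy group of $f$ is $A_n$ or $S_n$ in each of the following
cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\le p^{c\sqrt g}$;
\item $\tau(f)\ge11$, for instance if $f$ has at least eleven branch points;
\item every wild inertia group of the Galois closure has order less than
$p^{g/4}$.
\end{enumerate}
\end{theorem}

In particular, for large $g$ and uniformly in $p$, the classical theorem
holds for all maps whose degree is bounded by a fixed polynomial in $g$.
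Decomposable maps are treated in Corollary~\ref{cor:decomposable}.

The theorem falls short of the full analogue of the result in characteristic
zero. It says nothing for $g<g_0$. It also leaves open the maps of degree
greater than $p^{c\sqrt g}$ that have $\tau(f)<11$ and a wild inertia group
of order at least $p^{g/4}$. We bound the number of moduli of a cover by a
function of its degree, and some dependence on the degree is unavoidable in
such a bound. Indeed, Abhyankar's projective polynomials \cite{Abh97} give
rational functions whose monodromy group has socle $\PSL_d(q)$ and whose
number of moduli grows with $d$.

The proof has two main parts. The first concerns the moduli of extensions of
$k((x))$. For Galois extensions this subject goes back to Harbater
\cite{Har80}; see also \cite{BM00,FM02}. Pries bounded the dimension of
equiramified deformations in terms of the ramification filtration
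\cite{Pri04}, and our Proposition~\ref{prop:galois} is a bound of that kind.
It depends on the order of the inertia group, which can be exponential in
the degree when $G$ involves a large alternating group. To treat such groups
we prove Theorem~\ref{thm:nearly-normal}. It says that an extension $L$ of
degree $N$ has only $O((\log_pN)^2)$ moduli, provided that its Galois
closure has bounded breaks both over $k((x))$ and over $L$.

The second part supplies these hypotheses. When $G$ acts on subsets or on
tuples, we compare the genus of $X$ with the genus of the quotient
corresponding to the action on points, as Guralnick--Shareshian do in the
tame case. The comparison bounds a local invariant, the \emph{defect}. A
triangle inequality then shows that every local extension is close to normal
(Proposition~\ref{prop:defect}). This is a wild counterpart of the ``almost
Galois'' ramification used by Neftin--Zieve over the complex numbers
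\cite{NZ24}.

The classification of finite simple groups enters through the fixed point
ratio theorem of Burness--Guralnick \cite{BG22} and through the estimate for
Sylow subgroups in Lemma~\ref{lem:sylow}. The argument is arranged as
follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.55\textwidth}>{\raggedright\arraybackslash}p{0.13\textwidth}}
\toprule
Step & Outcome & Where\\
\midrule
Galois extensions & The number of moduli is bounded by the breaks and the
orders of the wild inertia groups. & Section~\ref{sec:local}\\
Nearly normal extensions & Bounded breaks and bounded defect in degree $N$
give $O((\log_pN)^2)$ moduli. & Section~\ref{sec:nearly}\\
Small fixed point ratios & The theorem holds for groups that are not Cameron
groups. & Section~\ref{sec:small}\\
Subsets and tuples & Cameron groups other than $A_n$ and $S_n$ have bounded
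defect. & Section~\ref{sec:cameron}\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries and notation}\label{sec:prelim}

The symbols $\ll$ and $\gg$ hide absolute constants, independent of $p$. The
$p$-part of an integer $a$ is $a_p$. The letters $k_0,k_1$ always denote
algebraically closed subfields of $k$.

\subsection{Ramification and genus formulas}

Put $K=k((x))$ and $\Gamma=\Gal(K^{\sep}/K)$, and let $P$ be the wild inertia
subgroup of $\Gamma$. All finite extensions of $K$ are taken inside
$K^{\sep}$. For such an extension $F$, write $\Gamma_F=\Gal(K^{\sep}/F)$ and
$P_F=P\cap\Gamma_F$. Superscripts denote ramification groups in the upper
numbering, with $\Gamma^u=\Gamma$ for $-1\le u\le0$. For $u\ge0$ one has
\begin{equation}\label{eq:herbrand}
 \Gamma^u\cap\Gamma_F=\Gamma_F^{\psi_F(u)},
 \qquad
 \psi_F(u)=\int_0^u[\Gamma:\Gamma_F\Gamma^v]\,dv.
\end{equation}
The same formula holds in the group of any finite Galois extension
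containing $F$. It expresses the compatibility of the lower numbering with
subgroups; see \cite[Chapter~IV]{SerLF}.

Let $M/K$ be Galois with finite group $I$. For a real function $\phi$ on $I$
with $\phi(1)=0$, define
\[
 \nu_I(\phi)=\int_{-1}^{\infty}\frac1{|I^u|}\sum_{\gamma\in I^u}\phi(\gamma)\,du .
\]
If $I$ acts on a finite set $\Xi$, let $\eps_\Xi(\gamma)$ be the proportion
of points moved by $\gamma$. The mean of $|\Xi|\eps_\Xi$ over a subgroup is
$|\Xi|$ minus the number of orbits of that subgroup. Thus
$|\Xi|\,\nu_I(\eps_\Xi)$ is the Artin conductor of the permutation
representation. It equals the discriminant exponent of the corresponding
\'etale $K$-algebra \cite[Chapter~VI]{SerLF}.

Now let $Z\to\PP^1$ be the Galois closure of $f$, with group $G$. For each
branch point $y$, choose a point of $Z$ above it. Let $I_y\le G$ be its
inertia group, and let $M_y$ be its completed local field. This is an
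extension of $k((x_y))$, where $x_y=x-y$, or $x_y=1/x$ if $y=\infty$. Put
$\nu=\sum_y\nu_{I_y}$. A transitive $G$-set $\Xi$ determines a quotient of
$Z$, of genus $g_\Xi$, whose map to $\PP^1$ has a ramification divisor
$R_\Xi$. The Hurwitz formula reads
\begin{equation}\label{eq:hurwitz}
 \nu(\eps_\Xi)=\frac{\deg R_\Xi}{|\Xi|}=2+\frac{2g_\Xi-2}{|\Xi|}.
\end{equation}

\begin{lemma}[Two comparisons]\label{lem:comparisons}
With this notation the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\phi(1)=0$ and the mean of $\phi$ over every nontrivial subgroup
of $G$ is at least $\delta$, then $\nu(\phi)\ge\delta\,\tau(f)$.
\item If $\Xi$ and $\Xi'$ are transitive $G$-sets and $\QQ[\Xi']$ embeds in
$\QQ[\Xi]$ as a $G$-module, then $g_{\Xi'}\le g_\Xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $I_y^u$ is nontrivial exactly for $-1\le u\le\sigma_y$, which gives
(i). For (ii), take a prime $\ell\ne p$ and use
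$2g_\Xi=\dim\Hom_G(\QQ_\ell[\Xi],H^1(Z,\QQ_\ell))$.
\end{proof}

\subsection{Fields of definition}

For a curve $X$, let $\mu(X)$ be the least transcendence degree over $\FF_p$
of a field $k_0$ over which $X$ can be defined. The only property of a
generic curve that we use is $\mu(X)=3g-3$.

\begin{lemma}[The crude count]\label{lem:crude}
Let $h\colon Y\to W$ be a separable cover with ramification divisor $R$, and
suppose that $W$ is defined over $k_0$. Then $h$ is defined over a field
$k_1$ of transcendence degree at most $\deg R$ over $k_0$.
\end{lemma}
\begin{proof}
The separable covers of $W$ with given degree and genus form a
Deligne--Mumford stack of finite type over $k_0$. Its tangent space at a
cover $h$ is $H^0(Y,h^*T_W/T_Y)$, which has dimension $\deg R$; see
\cite[\S3.4.2]{Ser06}. Hence the stack has dimension at most $\deg R$.
\end{proof}

For a separable map of degree $n$ from a generic curve to $\PP^1$, this gives
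$3g-3\le2g-2+2n$, that is,
\begin{equation}\label{eq:gonality}
 g-1\le2n.
\end{equation}

We need the same notion for local extensions. Put $K_0=k_0((x))$. Every
finite separable extension of $K_0$ is given by an Eisenstein polynomial,
and this polynomial stays Eisenstein over $K$. So $K$ and $K_0^{\sep}$ are
linearly disjoint over $K_0$, and there is an exact sequence
\[
 1\longrightarrow U(k_0)\longrightarrow\Gamma\longrightarrow
 \Gal(K_0^{\sep}/K_0)\longrightarrow1 .
\]
A finite extension $F/K$ is \emph{defined over $k_0$} if it comes from a
separable extension of $K_0$, or equivalently if $U(k_0)\le\Gamma_F$. Let
$\mu(F)$ be the least transcendence degree of such a $k_0$.

Tame extensions are defined over $\overline\FF_p$, so $U(k_0)\le P$. The
group $U(k_0)$ decreases as $k_0$ grows. Since it is normal in $\Gamma$, the
extensions defined over $k_0$ are closed under subextensions, composita and
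Galois closures.

\begin{lemma}[From local to global]\label{lem:global}
If all the branch points $y$ and all the extensions $M_y$ are defined over
$k_0$, then so is every intermediate cover of $Z\to\PP^1$. Consequently
\[
 \mu(X)\le\sum_y\bigl(1+\mu(M_y)\bigr).
\]
\end{lemma}
\begin{proof}
By Krasner's lemma, the model of $M_y$ over $k_0((x_y))$ is a completion of a
finite separable extension of $k_0(x)$. Take the Galois closure of the
compositum of these extensions. We obtain a Galois cover $W\to\PP^1$, defined
over $k_0$, whose completions above each $y$ contain $M_y$.

The extension $k(Z)k(W)/k(W)$ is then unramified everywhere. The fundamental
group of a proper curve is unchanged by an extension of algebraically closed
ground fields \cite[Expos\'e~X, Corollaire~1.8]{SGA1}. So this extension is
defined over $k_0$. Hence $k(Z)\subseteq Fk$ for some finite Galois extension
$F/k_0(x)$. Since $\Gal(Fk/k(x))=\Gal(F/k_0(x))$, every intermediate field of
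$Fk/k(x)$ is defined over $k_0$.
\end{proof}

\subsection{Primitive groups}

A primitive group $G$ on $\Omega$ is a \emph{Cameron group} if
\[
 A_m^t\le G\le S_m\wr S_t,\qquad m\ge5,\quad t\ge1,
\]
and $\Omega$ is the set of $t$-tuples of $r$-element subsets of
$\{1,\ldots,m\}$, where $1\le r<m/2$. The case $r=t=1$ gives $A_n$ and $S_n$.

\begin{theorem}[Burness--Guralnick]\label{thm:BG}
In a primitive group that is not a Cameron group, every nonidentity element
fixes a proportion at most $1/\sqrt3$ of the points.
\end{theorem}

Indeed, \cite[Corollary~2]{BG22} gives the bound $1/\sqrt{\ell+1}$ for
elements of prime order $\ell$, and the general case follows by taking a
power. For wreath products of the above shape with $m\le4$, the bound $1/2$
is immediate.

\begin{lemma}[Sylow subgroups]\label{lem:sylow}
If $G$ is primitive of degree $n$ and is not a Cameron group, then
$\log_p|G|_p\ll(\log_pn)^2$.
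\end{lemma}
\begin{proof}
We may assume that $p$ divides $|G|$, so $\log_pn\ge1$. Thus a bound
$\log|G|_p\ll\log n$ also suffices. We use
$(d!)_p\le p^{d/(p-1)}\le2^d$.

Consider a group of Lie type of untwisted rank $d$ over $\FF_q$. The
logarithm of its order is $\ll d^2\log q$. If $p\nmid q$, a Sylow
$p$-subgroup lies in the normalizer of a maximal torus
\cite[\S4.10]{GLS3}. Its order is therefore at most $(q+1)^d$ times the
$p$-part of the order of the Weyl group, and its logarithm is
$\ll d\log q$. Applied to $\GL_d(q)$, with $n=q^d$, these bounds settle the
affine case.

Otherwise $G$ has socle $T^t$, with $T$ nonabelian simple, and
$G\le\Aut(T)\wr S_t$. Hence
\[
 |G|_p\le\bigl(2\,|\Aut(T)|_p\bigr)^t .
\]
Put $n_0=n^{1/t}$. By the O'Nan--Scott theorem \cite[Chapter~4]{DM96}, either
$n_0\ge|T|^{1/2}$, or $G\le G_0\wr S_t$ in product action, where $G_0$ is
primitive of degree $n_0$ with socle $T$. In both cases $n_0\ge5$, so
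finitely many groups $T$ may be ignored.

Suppose $T=A_m$. The action of $G_0$ on subsets is excluded. The orders of
the imprimitive maximal subgroups, together with Bochert's bound for the
primitive ones \cite[Theorem~3.3B]{DM96}, give $\log n_0\gg m$. Since
$|S_m|_p\le2^m$, we get $\log|G|_p\ll\log n$.

Suppose $T$ is of Lie type. Then $\log n_0\gg d\log q$ and
$\log|\Out(T)|\ll d\log q$; see \cite[Chapter~5]{KL90}. If $p\nmid q$, we
again get $\log|G|_p\ll\log n$. If $p\mid q$, we get
$\log_p|G|_p\ll t\,d^2\log_pq\ll(\log_pn)^2$.
\end{proof}

\section{Moduli of local Galois extensions}\label{sec:local}

Throughout this section and the next we write $U=U(k_0)$. A \emph{tame
$\Gamma_F$-module} is a finite continuous $\FF_p[\Gamma_F]$-module on which
$P_F$ acts trivially. Its dimension is taken over $\FF_p$. We say that a
continuous homomorphism $\chi$ on $U$ can be \emph{killed at cost $e$} if it
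vanishes on $U(k_1)$ for some $k_1\supseteq k_0$ of transcendence degree at
most $e$ over $k_0$. After killing a homomorphism we rename $k_1$ as $k_0$,
and restrict all other homomorphisms to the new group $U$.

\begin{lemma}[Killing an equivariant homomorphism]\label{lem:kill}
Let $F/K$ be defined over $k_0$, let $A$ be a tame $\Gamma_F$-module, and let
$b\ge1$ be an integer. A $\Gamma_F$-equivariant homomorphism
$\chi\colon U\to A$ that vanishes on $U\cap\Gamma_F^b$ can be killed at cost
$b\dim A$.
\end{lemma}
\begin{proof}
Write $F=k((z))$, where $F_0=k_0((z))$ is the model of $F$. Then
$\Gamma_F/U$ is the absolute Galois group of $F_0$. It has cohomological
$p$-dimension at most one \cite[Chapter~II, \S2.2]{SerGC}. By the
inflation--restriction sequence, $\chi$ is the restriction of a class in
$H^1(\Gamma_F,A)$.

Choose $h$ prime to $p$ such that $\Gamma_{F'}$ acts trivially on $A$, where
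$F'=F(w)$ and $w^h=z$. Put $C=\Gal(F'/F)$. Our class restricts to a
$C$-invariant homomorphism $\tilde\chi\colon\Gamma_{F'}\to A$ extending
$\chi$. Artin--Schreier theory represents $\tilde\chi$ uniquely as a finite
sum
\[
 \sum_{j>0,\ p\nmid j}a_jw^{-j},\qquad a_j\in A\otimes_{\FF_p}k .
\]
A homomorphism in this form vanishes on $\Gamma_F^b=\Gamma_{F'}^{hb}$ if and
only if its coefficients with $j\ge hb$ are zero.

Invariance under $C$ says that $a_j$ lies in the eigenspace on which $C$ acts
as it does on $w^j$. These eigenspaces have bases in
$A\otimes\overline\FF_p$. Their dimensions, summed over $h$ consecutive
values of $j$, add up to $\dim A$. So the $a_j$ with $j<hb$ have at most
$b\dim A$ coordinates in all. Let $k_1$ be the algebraic closure of the field
that these coordinates generate over $k_0$.

We claim that $a_j\in A\otimes k_0$ for $j\ge hb$. Let
$\alpha\in\Aut(k/k_0)$ act on $F$ through the coefficients. By linear
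disjointness, $\alpha$ extends to an automorphism of $F^{\sep}$ fixing
$F_0^{\sep}$, and in particular fixing $w$. Conjugation by $\alpha$ preserves
$\Gamma_F$ and its ramification filtration, and is trivial on $\Gamma_F/U$.
Hence
\[
 \alpha^{-1}\gamma\alpha\gamma^{-1}\in U\cap\Gamma_F^b
 \qquad(\gamma\in\Gamma_F^b).
\]
It follows that the homomorphism
$\gamma\mapsto\tilde\chi(\alpha^{-1}\gamma\alpha)-\tilde\chi(\gamma)$
vanishes on $\Gamma_F^b$. It is represented by
$\sum(\alpha(a_j)-a_j)w^{-j}$, so $\alpha(a_j)=a_j$ for $j\ge hb$. The fixed
field of $\Aut(k/k_0)$ is $k_0$, and the claim follows.

All the $a_j$ now lie in $A\otimes k_1$. Thus $\tilde\chi$ is split by an
extension defined over $k_1$, and it vanishes on $U(k_1)$.
\end{proof}

\begin{proposition}[Galois extensions]\label{prop:galois}
Let $M/K$ be Galois with group $I$ and largest upper break $\sigma$. Then
\[
 \mu(M)\le(1+\sigma)\log_p|I|_p .
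\]
\end{proposition}
\begin{proof}
Put $b=\lfloor\sigma\rfloor+1$, so that $I^b=1$, and start with
$k_0=\overline\FF_p$. The image $\bar U$ of $U$ in $I$ is a normal
$p$-subgroup. If $\bar U\ne1$, choose a chief factor $A=\bar U/V$ of $I$. The
normal Sylow $p$-subgroup of $I$ acts trivially on $A$, so $A$ is a tame
$\Gamma$-module. By Lemma~\ref{lem:kill}, the projection $U\to A$ can be
killed at cost $b\dim A$. This divides $|\bar U|$ by at least $|A|$. We
repeat until $\bar U=1$.
\end{proof}

Combining this with Lemma~\ref{lem:global} gives our first global bound.

\begin{corollary}\label{cor:inertia}
If $p^s$ is the largest order of a wild inertia group of $Z\to\PP^1$, then
\[
 \mu(X)\le(1+s)\,\tau(f).
\]
\end{corollary}

\section{Nearly normal extensions}\label{sec:nearly}

\subsection{A bound in terms of the degree}

We now replace the order of the Galois group by the degree of the extension.

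\begin{theorem}[Nearly normal extensions]\label{thm:nearly-normal}
Let $L/K$ be a finite separable extension with $[L:K]_p=p^s$, and let $M$ be
its Galois closure. Let $b,\lambda\ge1$ be integers such that $\Gamma^b$ and
$\Gamma_L^\lambda$ act trivially on $M$. Then
\[
 \mu(M)=\mu(L)\le s(b+\lambda+\lambda s).
\]
\end{theorem}

We keep these hypotheses until the end of the proof. Define $u>0$ by
$\psi_L(u)=\lambda$, and put $\Theta=\Gamma^u$. Let $F\subseteq L$ be an
extension of $K$ defined over $k_0$. Then $\psi_F(u)\le\lambda$, so
\eqref{eq:herbrand} gives $U\cap\Gamma_F^\lambda\le U\cap\Theta$.
Lemma~\ref{lem:kill} therefore has the following consequence.
\begin{enumerate}[label=$(\ast)$]
\item A $\Gamma_F$-equivariant homomorphism from $U$ to a tame
$\Gamma_F$-module $A$ that vanishes on $U\cap\Theta$ can be killed at cost
$\lambda\dim A$.
\end{enumerate}

\begin{lemma}[Minimal wild steps]\label{lem:step}
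Let $F'/F$ be a nontrivial extension of $p$-power degree without proper
intermediate fields. Then $\Gamma_F=P_F\Gamma_{F'}$, the group $P_{F'}$ is
normal in $\Gamma_F$, and $P_F/P_{F'}$ is a tame $\Gamma_F$-module of order
$[F':F]$.
\end{lemma}
\begin{proof}
The index of $P_F\Gamma_{F'}$ in $\Gamma_F$ is both prime to $p$ and a power
of $p$, so it is one. Hence $[P_F:P_{F'}]=[F':F]$. The normalizer of $P_{F'}$
contains the maximal subgroup $\Gamma_{F'}$. Since $P_F$ is a pro-$p$ group,
it also contains an element of $P_F\setminus P_{F'}$. So $P_{F'}$ is normal
in $\Gamma_F$. Maximality of $\Gamma_{F'}$ makes $P_F/P_{F'}$ a chief factor
of $\Gamma_F$. It is therefore elementary abelian and centralized by $P_F$.
\end{proof}

The next lemma is the main step. The break of $\chi$ over $F$ may be as large
as $b[F:K]$, so a direct use of Lemma~\ref{lem:kill} would cost too much. We
first make $\chi$ equivariant under the whole of $\Gamma$.

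\begin{lemma}[Descent of a homomorphism]\label{lem:descent}
Let $F\subseteq L$ be defined over $k_0$, and let $A$ be a tame
$\Gamma$-module. Let $\chi\colon U\to A$ be a $\Gamma_F$-equivariant
homomorphism that vanishes on $U\cap\Gamma^b$ and whose restriction to
$U\cap\Theta$ is $\Gamma$-equivariant. Then $\chi$ can be killed at cost
$(b+\lambda+\lambda s)\dim A$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts on $\Hom(U,A)$ by
$(\gamma\chi)(v)=\gamma\chi(\gamma^{-1}v\gamma)$. This action is compatible
with enlarging $k_0$. By hypothesis,
\begin{equation}\label{eq:almost}
 \gamma\chi-\chi\ \text{ vanishes on }U\cap\Theta
 \qquad(\gamma\in\Gamma).
\end{equation}
Choose a tower
\[
 K\subseteq F_1\subset F_2\subset\cdots\subset F_d=F,
\]
where $F_1$ is the maximal tame subextension and each $F_i/F_{i-1}$ is as in
Lemma~\ref{lem:step}. All these fields are defined over $k_0$. We arrange, by
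descending induction on $i$, that $\Gamma_{F_i}$ fixes $\chi$.

Suppose that $i\ge2$ and that $\Gamma_{F_i}$ fixes $\chi$. Put
$B=P_{F_{i-1}}/P_{F_i}$. Then $\xi\chi$ is defined for every
$\xi\in\FF_p[B]$. Let $J$ be the augmentation ideal of $\FF_p[B]$. The group
$\Gamma_{F_i}$ acts on $J$ by conjugation, through a quotient of order prime
to $p$. By Maschke's theorem, $J^2$ has a stable complement $J_1$ in $J$. We
have $\dim J_1=\dim B$. Since $J$ is nilpotent, $J_1$ generates $J$ as an
ideal.

The map $\xi\mapsto\xi\chi$ is $\Gamma_{F_i}$-equivariant, and hence so is
\[
 U\longrightarrow\Hom(J_1,A),\qquad
 v\longmapsto\bigl(\xi\mapsto(\xi\chi)(v)\bigr).
\]
This homomorphism vanishes on $U\cap\Theta$ by \eqref{eq:almost}. By $(\ast)$
it can be killed at cost $\lambda\dim B\dim A$. Afterwards $J_1\chi=0$, and
so $J\chi=0$. Thus $\chi$ is fixed by
$P_{F_{i-1}}\Gamma_{F_i}=\Gamma_{F_{i-1}}$. The dimensions of the groups $B$
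add up to at most $s$, so the induction costs at most $\lambda s\dim A$.

Now $\Gamma_{F_1}$ fixes $\chi$. Since $p\nmid[F_1:K]$, we can form
\[
 \chi_0=\frac1{[F_1:K]}\sum_{\gamma\in\Gamma/\Gamma_{F_1}}\gamma\chi .
\]
The difference $\chi-\chi_0$ is $\Gamma_{F_1}$-equivariant, and it vanishes
on $U\cap\Theta$ by \eqref{eq:almost}. We kill it at cost $\lambda\dim A$,
using $(\ast)$. Then $\chi=\chi_0$ is $\Gamma$-equivariant. Finally
Lemma~\ref{lem:kill}, applied over $K$, kills $\chi$ at cost $b\dim A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearly-normal}]
Put $I=\Gal(M/K)$ and $H=\Gal(M/L)$. By \eqref{eq:herbrand} we have
$H\cap I^u=H^\lambda=1$. Start with $k_0=\overline\FF_p$. Let $\bar U$ and
$\bar W$ be the images of $U$ and $U\cap\Theta$ in $I$. These are normal
$p$-subgroups, with
\[
 \bar W\le\bar U,\qquad \bar W\cap H=1 .
\]
The fixed field $F$ of $\bar UH$ is the largest subextension of $L$ defined
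over $k_0$, and $[L:F]$ divides $p^s$. Suppose $F\ne L$. We shall find a
module $A\ne0$ and divide $[L:F]$ by at least $|A|$, at cost at most
$(b+\lambda+\lambda s)\dim A$. Repeating this until $F=L$ proves the theorem.

\smallskip\noindent\emph{The case $\bar WH\ne\bar UH$.}
Choose a maximal subgroup of $\bar UH$ containing $\bar WH$, and let
$F'\subseteq L$ be its fixed field. Lemma~\ref{lem:step} applies to $F'/F$.
Put $A=P_F/P_{F'}$. The projection $U\to A$ is $\Gamma_F$-equivariant and
vanishes on $U\cap\Theta$. By $(\ast)$ it can be killed at cost
$\lambda\dim A$. Afterwards $F'$ is defined over $k_0$, and $[F':F]=|A|$.

\smallskip\noindent\emph{The case $\bar WH=\bar UH$.}
Here $\bar UH=\bar W\rtimes H$ and $\bar W\ne1$. Choose a chief factor
$A=\bar W/V$ of $I$. It is a tame $\Gamma$-module. Each element of $\bar U$
is uniquely a product $wh$ with $w\in\bar W$ and $h\in H\cap\bar U$. Since
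$\bar U$ acts trivially on $A$, the rule $wh\mapsto wV$ is a homomorphism
$\bar U\to A$. It commutes with the action of $H$, and both sides are
unaffected by conjugation by $\bar W$. So it gives a $\Gamma_F$-equivariant
homomorphism $\chi\colon U\to A$.

This homomorphism vanishes on $U\cap\Gamma^b$, because $I^b=1$. On
$U\cap\Theta$ it is the projection to $\bar W/V$, which is
$\Gamma$-equivariant. By Lemma~\ref{lem:descent} it can be killed at cost
$(b+\lambda+\lambda s)\dim A$. The new image of $U$ lies in $VH$, and
$[\bar WH:VH]=|A|$.
\end{proof}

\begin{remark}
The hypothesis involving $\lambda$ cannot be dropped. Let $Q$ be a polynomial
of degree $p^{s-1}$ with algebraically independent coefficients. The map
$z\mapsto z+Q(z)^p$ is branched only at infinity, where it is totally
ramified of degree $p^s$. A nontrivial ramification group has no fixed point
on the fibre, so \eqref{eq:hurwitz} gives $\sigma_\infty<2$. Nevertheless
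Lemma~\ref{lem:global} shows that $\mu(M_\infty)\ge p^{s-1}-1$.
\end{remark}

\subsection{The defect}

Let $M/K$ be Galois with group $I$, acting faithfully on a set $\Lambda$ of
size $N$. The action need not be transitive. We call
\[
 D=N\,\nu_I\bigl(\eps_\Lambda(1-\eps_\Lambda)\bigr)
\]
the \emph{defect} of the action. It is zero exactly when $I$ acts
semiregularly. (It is unrelated to the defect of valuation theory.)

\begin{proposition}[Bounded defect]\label{prop:defect}
If $\sigma$ is the largest upper break of $M/K$, then
\[
 \mu(M)\le(8D+1)(8D+\sigma+3)(\log_pN)^2 .
\]
\end{proposition}
\begin{proof}
For $a,a'\in\Lambda$, let $\beta(a,a')$ be the value of $\nu_I$ on the
indicator function of
\[
 \{\gamma\in I:\ \gamma a=a,\ \gamma a'\ne a'\}.
\]
The function $\beta$ is $I$-invariant, because the groups $I^u$ are normal.
Its sum over all pairs is $DN$. An element that fixes $a$ and moves $a'$
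either moves or fixes a given third point $z$, so
\[
 \beta(a,a')\le\beta(a,z)+\beta(z,a').
\]
For an orbit $O$ of $I$, put
\[
 w(O)=\frac1N\sum_{a\in O,\ z\in\Lambda}\beta(a,z),\qquad
 w'(O)=\frac1N\sum_{a\in O,\ z\in\Lambda}\beta(z,a).
\]
Then $\sum_Ow(O)=\sum_Ow'(O)=D$. Averaging the triangle inequality over $z$
gives
\begin{equation}\label{eq:beta-upper}
 \beta(a,a')\le\frac{w(O)}{|O|}+\frac{w'(O')}{|O'|}
 \qquad(a\in O,\ a'\in O').
\end{equation}

Let $I_a$ be the stabilizer of $a\in O$, and let $L_a$ be its fixed field.
Suppose that $I^u\cap I_a$ moves $a'$ for some $u\ge0$. For $-1\le v\le u$,
at least half of the elements of $I^v\cap I_a$ then move $a'$. So the
proportion of elements of $I^v$ that fix $a$ and move $a'$ is at least
\[
 \frac1{2|I^va|}=\frac{[I:I_aI^v]}{2|O|}.
\]
Integration and \eqref{eq:herbrand} give
\begin{equation}\label{eq:beta-lower}
 \beta(a,a')\ge\frac{1+\psi_{L_a}(u)}{2|O|}.
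\end{equation}

\smallskip\noindent\emph{Each $L_a$ is nearly normal.}
Take $a'$ in the orbit $O$ of $a$. If $I^u\cap I_a$ moves $a'$, then
\eqref{eq:beta-upper} and \eqref{eq:beta-lower} give
$1+\psi_{L_a}(u)\le4D$. Put $\lambda=\lfloor4D\rfloor+1$. It follows that
$\Gamma_{L_a}^\lambda$ fixes $O$ pointwise, that is, it acts trivially on the
Galois closure of $L_a$. Apply Theorem~\ref{thm:nearly-normal} with
$b=\lfloor\sigma\rfloor+1$. The integer $s$ there is at most $\log_pN$, so
\[
 \mu(L_a)\le(b+2\lambda)s^2\le(8D+\sigma+3)(\log_pN)^2 .
\]

\smallskip\noindent\emph{Few orbits suffice.}
Call $O$ \emph{heavy} if $w(O)+w'(O)\ge1/4$, and \emph{light} otherwise.
There are at most $8D$ heavy orbits. If there is a light orbit, choose one,
$O$, of least size, and let $a\in O$. For every $a'$ in a light orbit,
\eqref{eq:beta-upper} gives $\beta(a,a')<1/(2|O|)$. By \eqref{eq:beta-lower}
with $u=0$, the group $I_a$ fixes $a'$. Hence $I$ acts faithfully on the
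union of $O$ and the heavy orbits.

In all cases $M$ is the compositum of the Galois closures of at most $8D+1$
fields $L_a$. The bound follows.
\end{proof}

\section{Groups with small fixed point ratios}\label{sec:small}

From now on $X$ is generic of genus $g$, and $f\colon X\to\PP^1$ is separable
and indecomposable of degree $n$. Its monodromy group $G$ acts primitively on
a set $\Omega$ of size $n$. The phrase ``$g$ is large'' means that $g$ exceeds
an absolute constant.

\begin{proposition}\label{prop:non-cameron}
Suppose that $G$ is not a Cameron group and that $g$ is large. Then
\[
 \log_pn\gg\sqrt g\qquad\text{and}\qquad\tau(f)<11 .
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:BG}, the mean of $\eps_\Omega$ over a nontrivial subgroup
is at least $\frac12(1-1/\sqrt3)>\frac15$.
Lemma~\ref{lem:comparisons}(i) and \eqref{eq:hurwitz} give
\begin{equation}\label{eq:tau-small}
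 \tau(f)\le10+\frac{10(g-1)}n .
\end{equation}
Thus $\tau(f)\le30$ by \eqref{eq:gonality}. Corollary~\ref{cor:inertia} now
yields
\[
 3g-3\le30\bigl(1+\log_p|G|_p\bigr).
\]
By Lemma~\ref{lem:sylow}, it follows that $\log_pn\gg\sqrt g$. In particular
$g/n$ tends to zero as $g$ grows, uniformly in $p$. Hence
\eqref{eq:tau-small} gives $\tau(f)<11$.
\end{proof}

\section{Actions on subsets and tuples}\label{sec:cameron}

Assume in this section that $G$ is a Cameron group with parameters $m,r,t$,
and that $(r,t)\ne(1,1)$. Since $G$ is primitive, it permutes the $t$
coordinates transitively. So it acts faithfully and transitively on
\[
 \Lambda=\{1,\ldots,m\}\times\{1,\ldots,t\},\qquad N=|\Lambda|=mt .
\]
Write $\eps=\eps_\Lambda$.

\subsection{An intermediate action}

If $t=1$, let $\Omega'$ be the set of $2$-element subsets of
$\{1,\ldots,m\}$. If $t\ge2$, let $\Omega'=\{1,\ldots,m\}^t$. In both cases
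$G$ is transitive on $\Omega'$.

For $i\le r\le m/2$, Young's rule shows that the rational permutation module
of $S_m$ on $i$-subsets embeds in the one on $r$-subsets. Use this with $i=2$
if $t=1$. If $t\ge2$, use it with $i=1$ and take the $t$th tensor power. We
obtain an embedding $\QQ[\Omega']\to\QQ[\Omega]$ of $G$-modules. By
Lemma~\ref{lem:comparisons}(ii), and since $m\ge5$,
\begin{equation}\label{eq:omega-prime}
 g_{\Omega'}\le g,\qquad n\ge|\Omega'|\ge N^2/4 .
\end{equation}

Put
\[
 (\eta,\kappa)=
 \begin{cases}
 (2,\,1)&\text{if }t\le2,\\
 (Nm^{-t/2},\,2/5)&\text{if }t\ge3.
 \end{cases}
\]
We always have $\eta\le2$. If $t\ge3$ and $N\ge5400$, then
$\eta=tm^{1-t/2}\le1/5$. To see this, use $m\ge900$ when $t\le6$, and $m\ge5$
when $t\ge7$. Consequently, for all $t$,
\begin{equation}\label{eq:six}
 \frac{2+2\eta}{\kappa}\le6\qquad(N\ge5400).
\end{equation}

\begin{lemma}[Comparison of fixed points]\label{lem:fixed}
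As functions on $G$,
\[
 \eps_{\Omega'}\ge\Bigl(1-\frac\eta N\Bigr)\eps+\kappa\,\eps(1-\eps).
\]
\end{lemma}
\begin{proof}
Let $\gamma\in G$ fix proportions $\rho$ of $\Lambda$ and $\rho'$ of
$\Omega'$. We must show that
\begin{equation}\label{eq:fixed}
 \rho'\le\rho-\kappa\rho(1-\rho)+\frac\eta N(1-\rho).
\end{equation}
Note that $\rho^2\le\rho-\kappa\rho(1-\rho)$.

Suppose $t=1$. A fixed $2$-subset is a pair of fixed points or a cycle of
length two. There are at most $m(1-\rho)/2$ such cycles. Hence
$\rho'\le\rho^2+(1-\rho)/(m-1)$, which gives \eqref{eq:fixed}.

Suppose $t\ge2$, and let $\gamma$ move $j$ of the $t$ coordinates. On each
unmoved coordinate $i$ it fixes a proportion $\rho_i$ of the $m$ points, and
$\sum\rho_i=t\rho$. The moved coordinates form at most $j/2$ cycles. On each
cycle, a fixed tuple is determined by one of its entries. Therefore
\[
 \rho'\le m^{-j/2}\prod\rho_i .
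\]
If $j=0$, the inequality of the means gives $\rho'\le\rho^t\le\rho^2$. If
$j=t$, then $\rho=0$ and $\rho'\le m^{-t/2}=\eta/N$. Otherwise $2\le j<t$, so
$\kappa=2/5$. The product of the $\rho_i$ is at most their mean, which is
$t\rho/(t-j)\le(j+1)\rho$. Hence
\[
 \rho'\le(j+1)5^{-j/2}\rho\le\tfrac35\rho .
\]
In each case \eqref{eq:fixed} holds.
\end{proof}

\subsection{Bounding the defect}

Put
\[
 E=\nu(\eps),\qquad D=N\,\nu\bigl(\eps(1-\eps)\bigr).
\]
Thus $D=\sum_yD_y$, where $D_y\ge0$ is the defect of $I_y$ on $\Lambda$.

\begin{lemma}[The global inequalities]\label{lem:defect-global}
If $g$ is large, then
\[
 g\le N,\qquad D\le6+\frac{20g}N,\qquad \tau(f)\le10.02+\frac{20g}N .
\]
\end{lemma}
\begin{proof}
Apply $\nu$ to Lemma~\ref{lem:fixed}. By \eqref{eq:hurwitz} and
\eqref{eq:omega-prime},
\begin{equation}\label{eq:key}
 \Bigl(1-\frac\eta N\Bigr)E+\frac{\kappa D}N\le2+\frac{8(g-1)}{N^2}.
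\end{equation}

The cover of $\PP^1$ corresponding to $\Lambda$ has Galois closure $Z$. So
$X$ is defined over any field $k_0$ over which this cover is defined. Its
ramification divisor has degree $NE$, and Lemma~\ref{lem:crude} gives
\[
 3g-3\le NE .
\]
Substituting in \eqref{eq:key} and using $\eta\le2$, we get
\[
 \Bigl(1-\frac{14}{3N}\Bigr)E\le2 .
\]
Since $N\ge5$, this gives $E\le30$ and $g-1\le10N$. For large $g$ we
therefore have $N\ge5400$. The same two inequalities then give $E\le2.01$ and
$g\le N$.

On the other hand $g_\Lambda\ge0$, so $E\ge2-2/N$ by \eqref{eq:hurwitz}.
Inserting this in \eqref{eq:key} yields
\[
 \kappa D\le2+2\eta+\frac{8g}N .
\]
The bound for $D$ follows from \eqref{eq:six} and $\kappa\ge2/5$.

Finally, consider a nontrivial subgroup of $G$ whose support in $\Lambda$ has
size $z$, where $2\le z\le N$. It has at most $z/2$ orbits on its support, so
the mean of $\eps$ over it is at least $z/(2N)$. Each of its elements has
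$1-\eps\ge1-z/N$. Hence the mean of $2\eps+N\eps(1-\eps)$ over this subgroup
is at least
\[
 \frac zN+\frac{z(N-z)}{2N}=\frac{z(N+2-z)}{2N}\ge1 .
\]
By Lemma~\ref{lem:comparisons}(i) we get $\tau(f)\le2E+D$, which gives the
last assertion.
\end{proof}

\begin{proposition}\label{prop:cameron}
Suppose that $G$ is a Cameron group other than $A_n$ and $S_n$, and that $g$
is large. Then
\[
 \log_pn\gg\sqrt g\qquad\text{and}\qquad\tau(f)<11 .
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:defect-global} gives $D\le26$ and $\tau(f)<31$. So there are
at most $30$ branch points, and each has $D_y\le26$ and $\sigma_y<30$. By
Proposition~\ref{prop:defect},
\[
 \mu(M_y)\ll(\log_pN)^2
\]
for every $y$. Lemma~\ref{lem:global} then gives
$3g-3\ll1+(\log_pN)^2$. Thus $\log_pN\gg\sqrt g$, and the first assertion
follows because $n\ge N$. Moreover $g/N$ tends to zero as $g$ grows,
uniformly in $p$. The last inequality of Lemma~\ref{lem:defect-global} now
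gives $\tau(f)<11$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be large, and suppose that $G$ is neither $A_n$ nor $S_n$. One of
Propositions~\ref{prop:non-cameron} and~\ref{prop:cameron} applies. Hence,
for a suitable absolute constant $c>0$,
\[
 n>p^{c\sqrt g}\qquad\text{and}\qquad\tau(f)<11 .
\]
So (i) and (ii) both fail. Let $p^s$ be the largest order of a wild inertia
group. Corollary~\ref{cor:inertia} gives $3g-3\le11(1+s)$. For $g\ge56$ this
implies $s\ge g/4$, so (iii) fails as well.
\end{proof}

\begin{corollary}[Decomposable maps]\label{cor:decomposable}
Let $X$ be generic of genus $g\ge g_0$. Every separable map $X\to\PP^1$ of
degree at most $p^{c\sqrt g}$ is a rational function of a map
$f_0\colon X\to\PP^1$ whose monodromy group is $A_d$ or $S_d$, where
$d=\deg f_0\ge(g-1)/2$.
\end{corollary}
\begin{proof}
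Factor the map through an indecomposable cover $f_0\colon X\to W$ of degree
$d\ge2$. If $W$ had genus $g_W\ge1$, Lemma~\ref{lem:crude} would give
\[
 3g-3\le\max\{1,\,3g_W-3\}+(2g-2)-d(2g_W-2)\le2g-1 ,
\]
which is impossible for $g\ge3$. So $W\cong\PP^1$. Now apply
Theorem~\ref{thm:main}(i) and \eqref{eq:gonality} to $f_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abh97} S.~S. Abhyankar, \emph{Projective polynomials}, Proc. Amer.
Math. Soc. \textbf{125} (1997), 1643--1650.

\bibitem{BM00} J.~Bertin and A.~M\'ezard, \emph{D\'eformations formelles des
rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math.
\textbf{141} (2000), 195--238.

\bibitem{BW05} I.~I. Bouw and S.~Wewers, \emph{Alternating groups as
monodromy groups in positive characteristic}, Pacific J. Math. \textbf{222}
(2005); arXiv:math/0402436.

\bibitem{BG22} T.~C. Burness and R.~M. Guralnick, \emph{Fixed point ratios
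for finite primitive groups and applications}, Adv. Math. \textbf{411}
(2022); arXiv:2112.03967.

\bibitem{DM96} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Grad.
Texts in Math. 163, Springer, 1996.

\bibitem{FM02} M.~D. Fried and A.~M\'ezard, \emph{Configuration spaces for
wildly ramified covers}, in Arithmetic fundamental groups and noncommutative
algebra, Proc. Sympos. Pure Math. 70, Amer. Math. Soc., 2002.

\bibitem{GLS3} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The
classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Gur03} R.~M. Guralnick, \emph{Monodromy groups of coverings of
curves}, in Galois groups and fundamental groups, Math. Sci. Res. Inst. Publ.
41, Cambridge Univ. Press, 2003, 1--46.

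\bibitem{GM98} R.~M. Guralnick and K.~Magaard, \emph{On the minimal degree of
a primitive permutation group}, J. Algebra \textbf{207} (1998), 127--145.

\bibitem{GN95} R.~M. Guralnick and M.~G. Neubauer, \emph{Monodromy groups of
branched coverings: the generic case}, in Recent developments in the inverse
Galois problem, Contemp. Math. 186, Amer. Math. Soc., 1995, 325--352.

\bibitem{GS07} R.~M. Guralnick and J.~Shareshian, \emph{Symmetric and
alternating groups as monodromy groups of Riemann surfaces I: generic covers
and covers with many branch points}, Mem. Amer. Math. Soc. \textbf{189}
(2007), no.~886.

\bibitem{Har80} D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm.
Algebra \textbf{8} (1980), 1095--1122.

\bibitem{Ked05} K.~S. Kedlaya, \emph{More \'etale covers of affine spaces in
positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem{KL90} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of
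the finite classical groups}, London Math. Soc. Lecture Note Ser. 129,
Cambridge Univ. Press, 1990.

\bibitem{MV04} K.~Magaard and H.~V\"olklein, \emph{The monodromy group of a
function on a general curve}, Israel J. Math. \textbf{141} (2004), 355--368.

\bibitem{NZ24} D.~Neftin and M.~E. Zieve, \emph{Monodromy groups of
indecomposable coverings of bounded genus}, preprint, 2024.

\bibitem{Pri04} R.~Pries, \emph{Equiramified deformations of covers in
positive characteristic}, preprint, 2004.

\bibitem{Ser06} E.~Sernesi, \emph{Deformations of algebraic schemes},
Grundlehren Math. Wiss. 334, Springer, 2006.

\bibitem{SerLF} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67,
Springer, 1979.

\bibitem{SerGC} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Zar26} O.~Zariski, \emph{Sull'impossibilit\`a di risolvere
parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere
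$p>6$ a moduli generali}, Atti Accad. Naz. Lincei Rend. (6) \textbf{3}
(1926), 660--666.

\end{thebibliography}
\end{document}
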